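\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\barD}{{\overline D}}
\newcommand{\barT}{{\overline T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
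\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{Generalized holomorphic bundles\\ and their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 53D18; Secondary 53D17, 32C38}

\section{Introduction}
A generalized holomorphic bundle $V$ on a generalized complex manifold $M$ of real dimension $2m$ has cohomology groups $H^r_{\barD}(M,V)$, for $0\le r\le 2m$. Hitchin computed these in the generic case when $M$ is a compact complex manifold, possibly twisted by a cocycle of B-fields \cite[Theorems 7 and 8]{H}. There $V$ is described by a spectral sheaf on $TM$. If this is a line bundle on a smooth variety $S$ transverse to the zero section $Z$, then the cohomology lies in degree $m$, and each point of $S\cap Z$ contributes one dimension. In this paper we remove the hypotheses on both the manifold and the bundle.

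A generalized complex manifold need not admit a complex structure, and we have no spectral variety to work with. There is nevertheless an analogue of $S\cap Z$. Each fibre $V_x$ is a representation of a Lie algebra $\g_x$, and we call $x$ a {\it zero} of $V$ if the nilradical of $\g_x$ annihilates a non-zero vector. Our main result, Theorem \ref{main}, is that if the set of zeros has real dimension at most $2d$, then
$$H^r_{\barD}(M,V)=0\quad\mbox{for}\quad |r-m|>d.$$
This holds for every bundle on every generalized complex manifold, with no assumption of compactness, constant type or transversality, and the range is best possible for all $m$ and $d$. When the zeros are isolated we express the remaining group as a sum of local terms, of total dimension $\rk V\,\chi(M)$ if $M$ is compact (Theorem \ref{isolated}). For a line bundle we determine exactly the set which supports the cohomology: it is the closure of the locus where the associated Poisson vector field is tangent to the symplectic leaves (Theorem \ref{line}).

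On an ordinary complex manifold such a bound comes from a Koszul complex. This was used for vector fields by Carrell and Lieberman \cite{CL}, and for Higgs sheaves by Arapura \cite[\S 7]{A}, whose argument applies equally to co-Higgs bundles. These proofs depend on the cohomology sheaves being coherent. In general the local model, due to Abouzaid and Boyarchenko \cite{AB} and Bailey \cite{B}, involves a holomorphic Poisson structure. The Koszul complex is then replaced by a complex of differential operators, and coherence is lost. We use $\cD$-modules instead, as Pym and Schedler \cite{PS} did for Poisson cohomology, following Etingof and Schedler \cite{ES}. The results of \cite{PS}, and of \cite{MPS} where Poisson modules appear as coefficients, mainly concern manifolds with a dense symplectic leaf, for which $d=m$. Our interest is in the case $d<m$.

\section{Generalized holomorphic bundles}\label{gen}
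We follow the conventions of \cite{G1} and \cite{H}. Let $M$ be a connected manifold of dimension $2m$, and $E$ an exact Courant algebroid with projection $\rho:E\rightarrow T$. A generalized complex structure is a decomposition $E\otimes\C=E^{1,0}\oplus E^{0,1}$ into conjugate isotropic subbundles closed under the Courant bracket. Then $E^{1,0}$ is a complex Lie algebroid, and twice the inner product identifies its dual with $E^{0,1}$. A {\it generalized holomorphic bundle} is a representation of this Lie algebroid, that is, a complex vector bundle $V$ with an operator $\barD:C^\infty(V)\rightarrow C^\infty(V\otimes E^{0,1})$ satisfying the Leibniz rule and $\barD^2=0$. We write $\cE^r$ for the sheaf of smooth sections of $V\otimes\Lambda^rE^{0,1}$. These sheaves are fine, so $H^r_{\barD}(M,V)$ is the hypercohomology of the complex $(\cE,\barD)$.

The kernel of $\rho$ on $E^{1,0}_x$ is a complex Lie algebra $\g_x$, whose dimension is the {\it type} at $x$. If $\xi\in\g_x$, then $(\barD_\xi s)(x)$ depends only on $s(x)$. This defines a representation $\phi$ of $\g_x$ on $V_x$, which plays the role of the Higgs field.

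We shall use the local structure theorem of \cite{AB} and \cite{B}. It states that a point $x$ of type $k$ has a neighbourhood which is equivalent, by an isomorphism of Courant algebroids, to a product $P\times N$. Here $P$ is a symplectic ball of real dimension $2(m-k)$, $N$ is a neighbourhood of $0\in\C^k$ with a holomorphic Poisson structure $\sigma$ vanishing at $0$, and $x=(0,0)$. We call this a {\it chart centred at $x$}. On $N$ the symbol $T$ denotes the holomorphic tangent bundle, and $X_f=\sigma(df)=\{f,\cdot\}$.

In a chart, $E^{1,0}$ has a basis consisting of lifts of the coordinate fields $\partial/\partial t_a$ on $P$, the fields $\partial/\partial\bar z_j$, and the sections $dz_j+X_{z_j}$. Those of the first two kinds commute with the whole basis. After shrinking the chart, $V$ has a frame which is constant in these directions: take a holomorphic frame on $\{0\}\times N$ and extend it by parallel translation along $P$. By flatness the remaining components of $\barD$ are $\{z_j,\cdot\}+\phi^j$, where the $\phi^j$ are matrices of holomorphic functions on $N$. So, as in \cite{G1}, the local data is a {\it Poisson module} on $N$, on which a holomorphic function $f$ acts by
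$$\nabla_fs=\{f,s\}+\sum_j\frac{\partial f}{\partial z_j}\phi^js.$$
At the point $(t,y)$ the Lie algebra is $\ker\sigma_y\subset T^*_yN$, and $\phi(\xi)=\sum\xi_j\phi^j(y)$.

In this frame $\barD=d_P+\bar\partial+\delta$, where $\delta$ is the holomorphic differential operator of the Lichnerowicz complex
$$\cC^0\stackrel{\delta}\rightarrow\cC^1\stackrel{\delta}\rightarrow\cdots\stackrel{\delta}\rightarrow\cC^k,\qquad \cC^p=\cO_N(V\otimes\Lambda^pT).$$
Let $\pi:P\times N\rightarrow N$ be the projection, and use a hat to denote formal Taylor series at a point. By the Poincar\'e and Dolbeault lemmas and their formal versions, the inclusions
\begin{equation}\label{qis}
\pi^{-1}\cC\subset\cE,\qquad \hat\cC_y\subset\hat\cE_{(t,y)}
\end{equation}
are quasi-isomorphisms. We also have the Cartan formula
\begin{equation}\label{cartan}
\delta\, i_{df}+i_{df}\,\delta=\Theta_f,\qquad\mbox{where }\ \Theta_f=\nabla_f\otimes1+1\otimes{\mathcal L}_{X_f}.
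\end{equation}

Let $\m$ be the maximal ideal at the origin. Since $\sigma(0)=0$, we have $\g_x=\m/\m^2$, and both $\delta$ and $\Theta_f$ preserve $\m^j\cC$. On
\begin{equation}\label{graded}
\m^j\cC/\m^{j+1}\cC=V_x\otimes S^j\g_x\otimes\Lambda^\bullet\g_x^*
\end{equation}
the operator $\Theta_f$ is the natural action of $df(0)\in\g_x$. For $j=0$ this is the complex which defines the Lie algebra cohomology of $V_x$. Its top group $H^k(\g_x,V_x)$ is the space of coinvariants of $V_x\otimes\Lambda^k\g_x^*$.

\section{Zeros}
\subsection{Definition and examples}\label{exs}
Let $\n_x$ be the nilradical of $\g_x$, by which we mean its largest nilpotent ideal.

\begin{definition}
A point $x$ is a zero of $V$ if there is a vector $v\ne0$ in $V_x$ such that $\phi(\xi)v=0$ for all $\xi\in\n_x$. The set of zeros is denoted by $\Sigma(V)$.
\end{definition}
By the dimension of a subset of $M$ we shall mean the largest real dimension of a submanifold contained in it. Here are some examples.

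\medskip
\noindent 1. On a complex manifold, twisted or not, $\g_x=T^*_x$ is abelian and $\phi$ is the co-Higgs field. A zero is a point where the $\phi^j$ have a common kernel, so $\Sigma(V)=S\cap Z$.

\medskip
\noindent 2. On a symplectic manifold $\g_x=0$ and $\Sigma(V)=M$. The bundle is flat, and the $\barD$-complex is its de Rham complex.

\medskip
\noindent 3. For a line bundle in a chart, $X=\sum\phi^j\partial/\partial z_j$ is a holomorphic Poisson vector field, and any such field can occur. Take $\sigma=z^2\,\partial/\partial z\wedge\partial/\partial w$ and $X=\partial/\partial w$ on $\C^2$. The zeros are the points with $z\neq0$, so the set of zeros need not be closed.

\medskip
\noindent 4. On $\CP^3$ consider
$$R_1=x_0\frac{\partial}{\partial x_1},\qquad R_2=x_3\frac{\partial}{\partial x_2},\qquad X=\sum_{j=0}^3jx_j\frac{\partial}{\partial x_j}.$$
Then $[R_1,R_2]=0$, $[X,R_1]=-R_1$ and $[X,R_2]=R_2$, so $\sigma=R_1\wedge R_2$ is a Poisson structure preserved by $X$. The type jumps from $1$ to $3$ on the two planes $x_0x_3=0$, and each $\g_x$ is abelian or a Heisenberg algebra. Any $SL(4,\C)$-homogeneous bundle $V$ becomes a Poisson module with
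$$\nabla_f=R_1(f){\mathcal L}_{R_2}-R_2(f){\mathcal L}_{R_1}+X(f).$$
For $\xi\in\g_x$, the element $\xi(R_1)R_2-\xi(R_2)R_1$ of $\mathfrak{sl}(4,\C)$ is nilpotent and fixes $x$, so the only eigenvalue of $\phi(\xi)$ is $\xi(X)$. Away from the planes, $\g_x$ is spanned by $d(x_3/x_0)$, which is non-zero on $X$. On the planes, the zeros of $V$ are those of $X$. Hence $\Sigma(V)$ consists of the four coordinate points.

\subsection{The support}
The third example shows that we need a better behaved set than $\Sigma(V)$.

\begin{definition}
The support $Y(V)$ is the closure of the set of points $x\in M$ at which the formal complex $\hat\cE_x$ is not exact.
\end{definition}

\begin{lemma}\label{formal}
Let $x$ be a point of type $k$. If $x\notin\Sigma(V)$, then $\hat\cE_x$ is exact. If $H^k(\g_x,V_x)\ne0$, then it is not exact.
\end{lemma}
\begin{prf}
Take a chart centred at $x$. Since $\n_x$ is nilpotent, $V_x$ is a sum of generalized weight spaces for $\n_x$, each containing a common eigenvector. If $x\notin\Sigma(V)$, none of the weights is zero, so $\phi(\xi)$ is invertible for some $\xi\in\n_x$. Let $f$ be the linear function with $df=\xi$. As $\ad\xi$ is nilpotent on $\g_x$, the operator $\Theta_f$ is invertible on each of the spaces (\ref{graded}), and hence on $\hat\cC_0$. By (\ref{cartan}) it is also homotopic to zero, so $\hat\cC_0$ is exact.

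For the second statement, the top cohomology of $\hat\cC_0$ maps onto that of its quotient $\cC/\m\cC$.
\end{prf}

The next result takes us from formal to actual exactness.

\begin{prp}\label{support}
In any chart, $Y(V)=P\times Y$ for a closed analytic subset $Y\subset N$. Moreover:
\begin{itemize}
\item[(a)] the complex of sheaves $\cC$ is exact on $N\setminus Y$;
\item[(b)] $\hat\cC_y$ fails to be exact for all $y$ in a dense open subset of $Y$;
\item[(c)] if $f\in\hat\cO_y$ lies in the ideal generated by the holomorphic functions vanishing on $Y$, then $\hat\cC_y[1/f]$ is exact.
\end{itemize}
\end{prp}
\begin{prf}
Let $\cD$ be the sheaf of holomorphic differential operators on $N$, and $\cM_p$ the sheaf of differential operators from $\cC^p$ to $\cO$. Composition with $\delta$ makes $\cM_\bullet$ a bounded complex of free left $\cD$-modules of finite rank. For any left $\cD$-module $F$ we have
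\begin{equation}\label{sol}
\Hom_{\cD}(\cM_\bullet,F)=\cC\otimes_{\cO}F.
\end{equation}
The homology sheaves $\cA_p$ of $\cM_\bullet$ are coherent $\cD$-modules. Each is locally generated by a coherent $\cO$-module, so the union of their supports is a closed analytic set. We define $Y$ to be this set.

If $y\notin Y$, then $\cM_{\bullet,y}$ is a bounded exact complex of free modules, and so is contractible. By (\ref{sol}) both $\cC_y$ and $\hat\cC_y$ are exact. This proves (a), and by (\ref{qis}) the equality $Y(V)=P\times Y$ will follow from (b).

For (b) we work near a smooth point of $Y$, with coordinates in which $Y=\{z_1=\dots=z_c=0\}$. Kashiwara's theorem \cite[Chapter 4]{K} says that a coherent $\cD$-module supported on $Y$ has the form
$$\cA_p=\C[\partial_1,\dots,\partial_c]\otimes_{\C}\cA'_p,$$
where $\cA'_p$, the subsheaf annihilated by $z_1,\dots,z_c$, is a coherent $\cD_Y$-module.

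We claim that the stalks of $\cA'_p$ are free over $\cO_Y$ on a dense open set. Choose a good filtration. On a small connected open set $Y'\subset Y$, the associated graded module has a finite homogeneous presentation over the polynomial ring $\cO_Y[\zeta]$ of symbols. The coefficients of this presentation generate a Noetherian domain $R\subset\cO(Y')$. So there is a finitely generated graded $R[\zeta]$-module $G$ such that the graded module at each $y\in Y'$ is $G\otimes_R\cO_{Y,y}$. By generic freeness \cite[Theorem 14.4]{E}, $G[1/g]$ is free over $R[1/g]$ for some non-zero $g\in R$. Where $g(y)\ne0$, each graded piece of $\cA'_{p,y}$ is therefore projective, hence free, and so $\cA'_{p,y}$ is free.

Let $y$ be a point where this holds for all $p$. We compute $\Tor_i^{\cO_y}(\C,\cA_{p,y})$ by the Koszul complex of the coordinates centred at $y$. The first $c$ coordinates act on $\C[\partial_1,\dots,\partial_c]$ as minus the partial derivatives, and their Koszul homology is $\C$ in degree $c$. The others have no higher homology on the free module $\cA'_{p,y}$. So only $\Tor_c$ survives. The modules $\cM_{p,y}$ are free over $\cO_y$, and the hyperhomology spectral sequence therefore gives
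\begin{equation}\label{fibre}
H_{p+c}(\cM_{\bullet,y}/\m_y\cM_{\bullet,y})\cong\cA'_{p,y}/\m_y\cA'_{p,y}.
\end{equation}
Since $y\in Y$, one of the free modules $\cA'_{p,y}$ is non-zero, and so one of these groups is non-zero. But $\cM_{p,y}/\m_y\cM_{p,y}$ is the space of linear functionals on finite jets of $\cC^p$ at $y$, and its dual is $\hat\cC^p_y$. Thus $\hat\cC_y$ is the dual of a complex which is not exact. This proves (b).

For (c), let $g_1,\dots,g_s$ generate the ideal of $Y$ at $y$. By the Nullstellensatz each element of $\cA_{p,y}$ is annihilated by a power of $g_i$. So $\cM_{\bullet,y}[1/g_i]$ is exact, and hence contractible over $\cD_y[1/g_i]$. It follows from (\ref{sol}) that $\cC\otimes F$ is exact whenever some $g_i$ is invertible on $F$. Now take $F=\hat\cO_y[1/f]$. The $g_i$ generate the unit ideal of this ring, so the \v Cech complex
$$0\rightarrow F\rightarrow\bigoplus_iF[1/g_i]\rightarrow\bigoplus_{i<j}F[1/g_ig_j]\rightarrow\cdots$$
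is a finite exact sequence of $\cD_y$-modules. Hence $\cC\otimes F$ is exact.
\end{prf}

By Lemma \ref{formal} and part (b), a dense open subset of $Y(V)$ consists of zeros. So
\begin{equation}\label{dim}
Y(V)\subset\overline{\Sigma(V)},\qquad \dim Y(V)\le\dim\Sigma(V).
\end{equation}

\begin{rmk}
When $\g_x$ is nilpotent, $H^k(\g_x,V_x)\ne0$ if and only if $0$ is a weight of $V_x$, that is, if and only if $x$ is a zero. So if every $\g_x$ is nilpotent, as in Examples 1 and 4, then $Y(V)=\overline{\Sigma(V)}$. We do not know whether this equality always holds, and we shall not need it.
\end{rmk}

\subsection{Line bundles}
For a line bundle $L$ the representation $\phi$ is a character $\lambda_x$ of $\g_x$. Put
$$\Sigma_0(L)=\{x\in M:\lambda_x=0\}.$$
In a chart, $\lambda$ is the restriction of the Poisson vector field $X$ to $\ker\sigma$. So $\Sigma_0(L)$ is the set where $X$ lies in the image of $\sigma$, or equivalently is tangent to the symplectic leaves. It determines the support with no assumption on the Lie algebras.

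\begin{thm}\label{line}
Let $L$ be a generalized holomorphic line bundle on a generalized complex manifold. Then $Y(L)=\overline{\Sigma_0(L)}$. For all $x$ in a dense open subset of $Y(L)$, the Lie algebra $\g_x$ is nilpotent and $\lambda_x=0$. In particular $\dim Y(L)=\dim\Sigma_0(L)$.
\end{thm}
\begin{prf}
In a chart, the canonical bundle $K$ of $N$ is a Poisson module with $\nabla_f={\mathcal L}_{X_f}$. If $X_f(y)=0$, then $f$ acts on $K_y$ by its trace on $T^*_y$. The action on $T^*_y/\ker\sigma_y$ is symplectic and has trace zero, so the character of $K$ at each point is $\tr\ad$. The second part of Lemma \ref{formal} says that
\begin{equation}\label{mod}
\lambda_x=\tr\ad\quad\Longrightarrow\quad x\in Y(L).
\end{equation}
(For the trivial bundle this is essentially the observation on the modular vector field in \cite[\S3]{PS}.)

The type is upper semicontinuous. So, by Proposition \ref{support}, there is a dense open subset of $Y(L)$ on which the type is locally constant and $\hat\cE_x$ is not exact. Let $x$ be a point of this subset, and take a small chart centred at $x$. Then $\hat\cC_0$ is not exact, and $\sigma$ vanishes on $Y$.

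Given $\xi\in\g_x$, let $h$ be the linear function with $dh=\xi$, and let $\alpha_1,\dots,\alpha_k$ be the eigenvalues of $\ad\xi$. We say that a formal function has {\it weight} $\alpha$ if it lies in the generalized $\alpha$-eigenspace of $X_h$ modulo each power of $\m$. Since $X_h$ is a derivation of both the product and the Poisson bracket, both operations add weights. As in the Poincar\'e--Dulac normal form, we choose formal coordinates $u_i\in\m\hat\cO$ of weight $\alpha_i$ in which the linear part of $X_h$ is triangular.

\medskip
\noindent(i) We show first that $\lambda_x=\tr\ad$. If not, choose $\xi$ with $\lambda_x(\xi)-\sum\alpha_i=1$, and let $u_1,\dots,u_c$ be the coordinates with ${\rm Re}\,\alpha_i<0$. There is an exact sequence of $\cD$-modules
$$0\rightarrow\hat\cO\rightarrow\bigoplus_{i\le c}\hat\cO[1/u_i]\rightarrow\cdots\rightarrow\hat\cO[1/u_1\cdots u_c]\rightarrow F\rightarrow0.$$
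Here $F$ consists of series in the monomials $u^a$ with $a_i<0$ for $i\le c$ and $a_i\ge0$ for $i>c$, in which the pole order $-(a_1+\dots+a_c)$ is bounded. (If $c=0$ then $F=\hat\cO$.) Since $X_h$ is invertible on functions of a given non-zero weight, each of $u_1,\dots,u_c$ is of the form $\{h,g\}$. It therefore lies in the ideal generated by the components of $\sigma$, which vanish on $Y$. By Proposition \ref{support}(c) the intermediate terms become exact on tensoring with $\cC$, and so
$$H^r(\cC\otimes F)\cong H^{r+c}(\hat\cC_0).$$

A monomial in $\hat\cO$ whose weight has negative real part contains one of $u_1,\dots,u_c$. So $X_h$ preserves the ideal which these generate, and $\Theta_h$ does not increase the pole order on $\cC\otimes F$. On each graded piece for the pole order, it preserves the complete filtration by degree in $u_{c+1},\dots,u_k$. The graded pieces of this second filtration are finite-dimensional, and on them only the linear part of $X_h$ and the value $\lambda_x(\xi)$ contribute. The eigenvalues of $\Theta_h$ there are
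$$\lambda_x(\xi)+\sum_i(a_i-\epsilon_i)\alpha_i=1+\sum_i(a_i+1-\epsilon_i)\alpha_i,$$
where $\epsilon_i\in\{0,1\}$ records the presence of $\partial/\partial u_i$ in a polyvector. The integer $a_i+1-\epsilon_i$ is $\le0$ for $i\le c$ and $\ge0$ for $i>c$. So every eigenvalue has real part at least $1$, and $\Theta_h$ is invertible on $\cC\otimes F$. By (\ref{cartan}) this complex is exact. Hence so is $\hat\cC_0$, which is a contradiction.

\medskip
\noindent(ii) We show next that $\g_x$ is nilpotent. Let $X'$ be the Poisson vector field of $LK^*$. By (i) it vanishes at the origin. By (\ref{mod}), a point where $X'$ lies in the image of $\sigma$ belongs to $Y$. Therefore $\sigma$ vanishes on the analytic set
\begin{equation}\label{tangent}
\{(y,\eta)\in T^*N: X'(y)+\sigma_y(\eta)=0\}.
\end{equation}
By the Nullstellensatz, it also vanishes along every formal curve $(y(\tau),\eta(\tau))$ which satisfies these equations.

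If $\g_x$ is not nilpotent, then by Engel's theorem we can choose $\xi$ with some $\alpha_i\ne0$. Write $X'h=g_0+\{h,g\}$, where $g_0$ and $g$ are formal functions and $g_0$ has weight zero. The formal Poisson vector field $X''=X'+X_g$ vanishes at the origin and satisfies $X''h=g_0$. So $[X'',X_h]=X_{g_0}$ has weight zero. The bracket with $X_h$ preserves the weight of a vector field, and is injective in each non-zero weight. Hence $X''$ has weight zero.

Let $\alpha$ be an eigenvalue of largest modulus, and let $W$ be the formal submanifold on which $u_i=0$ whenever $\alpha_i\ne\alpha$. A monomial of degree $n\ge1$ on $W$ has weight $n\alpha$, and this is one of the $\alpha_i$ only if $n=1$. So a vector field of weight zero which vanishes at the origin is tangent to $W$ and linear on $W$. This applies to $X''$ and to $X_h$, and the linear map given by $X_h$ is invertible. Thus for some $s\in\C$ the field $X''+sX_h$ vanishes on a line in $W$. This line, together with $\eta=d(g+sh)$, is a formal curve satisfying (\ref{tangent}). But $\sigma(dh)=X_h$ is non-zero along it, which is a contradiction.

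\medskip
\noindent(iii) Since $\tr\ad=0$ on a nilpotent Lie algebra, (i) and (ii) give $\lambda_x=0$. This proves the second assertion, and also that $Y(L)\subset\overline{\Sigma_0(L)}$.

For the reverse inclusion, work in any chart. Applying (\ref{mod}) to $LK$ gives $\Sigma_0(L)\subset Y(LK)$. By what we have just proved, on a dense subset of $Y(LK)$ both $\lambda+\tr\ad$ and $\tr\ad$ vanish. These points lie in $Y(L)$ by (\ref{mod}). Hence $\Sigma_0(L)\subset Y(LK)\subset Y(L)$.
\end{prf}

\section{$\barD$-cohomology}
\subsection{The vanishing theorem}
The complex structures in different charts need not agree, so we have no global Dolbeault complex on $Y(V)$ with which to bound the cohomology. Instead we use compact supports, for which an upper bound can be checked locally.

Let ${\mathcal F}$ be a bounded complex of sheaves on a locally compact Hausdorff space, and consider the condition
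\begin{equation}\label{local}
H^i_c(U,{\mathcal F})=0\quad\mbox{for all open sets $U$ and all $i>n$.}
\end{equation}
If this holds on each member of an open covering, then it holds on the whole space. Indeed, the Mayer--Vietoris sequence
$$H^i_c(U)\oplus H^i_c(U')\rightarrow H^i_c(U\cup U')\rightarrow H^{i+1}_c(U\cap U')$$
gives it for finite unions, and $H^i_c$ commutes with directed unions.

\begin{lemma}\label{compact}
Let $A\subset N$ be an analytic subset of complex dimension at most $e$, and let $b$ be the real dimension of $P$. Then the sheaf-theoretic restriction of $\pi^{-1}\cO_N$ to $P\times A$ satisfies (\ref{local}) with $n=b+e$.
\end{lemma}
\begin{prf}
The singular set of $A$ has smaller dimension. By induction, and the long exact sequence for a closed set and its complement, it is enough to treat the smooth part. Since (\ref{local}) is a local condition, we may assume that $A=\{z_1=\dots=z_c=0\}$ with $k-c\le e$.

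Consider germs, at points of $P\times A$, of forms in the $dt_a$ and $d\bar z_{c+1},\dots,d\bar z_k$ whose coefficients are smooth on $P\times N$ and holomorphic in $z_1,\dots,z_c$. By the Poincar\'e and Dolbeault lemmas with holomorphic parameters, these give a resolution of our sheaf of length at most $b+e$. Its terms are modules over the smooth functions on $P\times A$, and so are fine.
\end{prf}

We can now prove the main result.

\begin{thm}\label{main}
Let $V$ be a generalized holomorphic bundle on a generalized complex manifold $M$ of real dimension $2m$. Suppose that $\dim\Sigma(V)\le2d$, or more generally that $\dim Y(V)\le2d$, for an integer $d\ge0$. Then
$$H^r_{\barD}(M,V)=0\quad\mbox{for}\quad|r-m|>d,$$
and the same holds with compact supports. If $Y(V)$ is empty, and in particular if $V$ has no zeros, then all the groups vanish. For a line bundle, $\Sigma$ may be replaced by $\Sigma_0$.
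\end{thm}
\begin{prf}
By (\ref{dim}) and Theorem \ref{line}, it is enough to prove the statements about $Y(V)$. Let $\cH^q$ be the cohomology sheaves of $\cE$. They vanish outside $Y(V)$ by (\ref{qis}) and Proposition \ref{support}, which deals with the empty case. They also vanish for $q>m$, since $\cC$ has length $k\le m$. In a chart which meets $Y(V)$, let $e$ be the complex dimension of $Y$. Then
\begin{equation}\label{count}
(m-k)+e\le d.
\end{equation}

\noindent(i) Since $\cC$ is exact outside $Y$, it is quasi-isomorphic to its local cohomology complex $R\Gamma_Y\cC$. So there is a spectral sequence with $E_1^{p,i}=\cH^i_Y(\cC^p)$ converging to the cohomology sheaves of $\cC$. By Scheja's theorem \cite{S}, the local cohomology sheaves $\cH^i_Y(\cO_N)$ vanish for $i$ less than the codimension $k-e$ of $Y$. By (\ref{count}) we have $k-e\ge m-d$. Hence $\cH^q=0$ for $q<m-d$. The hypercohomology of $\cE$, with or without compact supports, therefore vanishes in degrees $r<m-d$.

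\medskip
\noindent(ii) For an open set $U$ in the chart, exactness outside $Y$ gives
$$H^r_c(U,\cE)\cong H^r_c(U\cap(P\times Y),\pi^{-1}\cC).$$
The complex $\cC$ consists of free $\cO_N$-modules in degrees $0$ to $k$. So by Lemma \ref{compact} this group is zero for $r>k+2(m-k)+e$, and by (\ref{count}) it is zero for $r>m+d$. Thus $\cE$ satisfies (\ref{local}) with $n=m+d$ in each chart, and hence on $M$. This completes the proof for compact supports.

\medskip
\noindent(iii) For arbitrary supports, let ${\mathcal K}$ be the kernel of $\barD$ on $\cE^{m+d}$. Since $\cH^q=0$ for $q>m$, the sheaves $\cE^{m+d},\cE^{m+d+1},\dots$ form a fine resolution of ${\mathcal K}$. By (ii), $H^1_c(U,{\mathcal K})=0$ for every open set $U$. Taking $U$ to be the complement of a compact set, we see that sections of ${\mathcal K}$ over compact sets extend to $M$. Thus ${\mathcal K}$ is c-soft, and a c-soft sheaf on a manifold has no higher cohomology \cite[\S2.5]{KS}. So $H^{m+d+i}_{\barD}(M,V)\cong H^i(M,{\mathcal K})=0$ for $i>0$.
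\end{prf}

\begin{ex}
For $0\le d\le m$, let $M$ be the product of a symplectic torus $T^{2d}$ and $\CP^{m-d}$. Let $L$ be the trivial line bundle with Higgs field a vector field on $\CP^{m-d}$ with non-degenerate zeros. Then $\Sigma(L)$ consists of $m-d+1$ copies of the torus. Here $\cC$ is a Koszul complex, and the only cohomology sheaf of $\cE$ is the constant sheaf on $\Sigma(L)$, in degree $m-d$. So
$$H^r_{\barD}(M,L)\cong H^{r-m+d}(T^{2d},\C)^{\oplus(m-d+1)},$$
which is non-zero in every degree that the theorem allows.
\end{ex}

\subsection{Isolated zeros}
Suppose now that $Y(V)$ is discrete. By (\ref{dim}) this is the case whenever the zeros are isolated. Each $x\in Y(V)$ has type $m$, since the factor $P$ must be a point. In a chart centred at $x$ we define
$$Q_x=\cO_x(V\otimes\Lambda^mT)\big/\,\delta\,\cO_x(V\otimes\Lambda^{m-1}T).$$
By (\ref{qis}) this is the stalk $\cH^m_x$, so it does not depend on the chart.

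\begin{thm}\label{isolated}
Let $V$ be a generalized holomorphic bundle with discrete support on a generalized complex manifold of real dimension $2m$. Then the only $\barD$-cohomology is
$$H^m_{\barD}(M,V)\cong\prod_{x\in Y(V)}Q_x.$$
Each $Q_x$ is a non-zero quotient of a space of jets of finite order at $x$. If $M$ is compact, then
$$\sum_{x\in Y(V)}\dim Q_x=\rk V\,\chi(M).$$
\end{thm}
\begin{prf}
The proof of Theorem \ref{main}, with $d=0$, shows that $\cH^m$ is the only cohomology sheaf. It is supported on a closed discrete set, which gives the first statement.

At $x\in Y(V)$, apply (\ref{fibre}) with $c=m$. Since $\cM_\bullet$ has length $m$, we find that $\cA_p=0$ for $p>0$. So at $x$ the complex $\cM_\bullet$ is a free resolution of $(\cD/\cD\m)^{\oplus\mu}$, where $\mu=\dim\cA'_0$ is finite and positive. Another free resolution is given by $\mu$ copies of the Koszul complex of $z_1,\dots,z_m$ over $\cD$. By (\ref{sol}), $\cC_x$ is therefore homotopy equivalent, by differential operators, to $\mu$ copies of the Koszul complex over $\cO_x$. Hence $Q_x\cong\C^\mu$, and the isomorphism is given by applying a differential operator and evaluating at $x$. This proves the second statement.

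For the last one we compute the index. As in \cite{G1}, reduce the structure group of $E$ from $U(m,m)$ to $U(m)\times U(m)$. This splits $E$ into a positive and a negative definite complex subbundle. Each projects isomorphically to the tangent bundle, and we obtain two almost complex structures $I_\pm$, with complex tangent bundles $T_\pm$, such that $E^{0,1}\cong\barT_+^*\oplus\barT_-^*$. The symbol of $\barD$ at a real covector $\eta$ is the exterior product with $\eta^{0,1}_++\eta^{0,1}_-$. Scaling the second term to zero is a homotopy of elliptic symbols. It ends at the Dolbeault symbol of $I_+$, with coefficients in $\sum(-1)^pV\otimes\Lambda^pT_-$. So, orienting $M$ by $I_+$, the Atiyah--Singer theorem gives the index
$$\sum_p(-1)^p\ch(V)\ch(\Lambda^pT_-)\td(T_+)[M]=(-1)^m\rk V\,c_m(T_-)[M].$$
Here $c_m(T_-)[M]=\pm\chi(M)$, with the plus sign when $I_+$ and $I_-$ define the same orientation.

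If $Y(V)$ is empty, the index is zero and so $\chi(M)=0$. Otherwise there is a point of type $m$. At such a point a Hermitian metric gives a splitting with $I_+=I_-$. The space of splittings is connected, so the sign is plus. Since the index is $(-1)^m\dim H^m_{\barD}(M,V)$, the formula follows.
\end{prf}

For compact $M$, evaluation at the points of the support now gives a surjection
\begin{equation}\label{eval}
H^m_{\barD}(M,V)\rightarrow\bigoplus_{x\in Y(V)}H^m(\g_x,V_x).
\end{equation}

\begin{ex}
In Example 4 of Section \ref{exs} the cohomology lies in degree $3$ and has dimension $4\rk V$. When $V$ is the tangent bundle, the groups $H^3(\g_x,V_x)$ at the four coordinate points have dimensions $2,3,3,2$. So (\ref{eval}) has a two-dimensional kernel, and the jets in Theorem \ref{isolated} are needed.
\end{ex}

For a line bundle with non-degenerate zeros there is no kernel. This extends \cite[Proposition 6]{H} to all compact generalized complex manifolds.

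\begin{prp}
Let $L$ be a generalized holomorphic line bundle on a compact generalized complex manifold, with $\Sigma_0(L)$ finite. Suppose that for each $x\in\Sigma_0(L)$, in some chart centred at $x$ and some frame, the Poisson vector field $X$ has a non-degenerate zero at $x$. Then the only $\barD$-cohomology is
$$H^m_{\barD}(M,L)\cong\bigoplus_{x\in\Sigma_0(L)}L_x\otimes\Lambda^m\g_x^*.$$
\end{prp}
\begin{prf}
By Theorem \ref{line}, $Y(L)=\Sigma_0(L)$ and $\g_x$ is nilpotent at each of its points. So the right hand side is the target of (\ref{eval}). By Theorem \ref{isolated} it is enough to show that there are $\chi(M)$ such points. We count them with the real vector field which Gualtieri associates to a Hermitian metric on $L$ \cite[\S4]{G2}.

Choose the metric so that the given frames have length one near these points. For a local section $s$ of length one, write $\barD s=As$ and put $v=\rho({\rm Im}\,A)$. Replacing $s$ by $e^{i\theta}s$ adds $d\theta/2$ to ${\rm Im}\,A$, so $v$ is globally defined. If $v(y)=0$, then $A-\bar A$ is a covector at $y$. Now $\g_y$ is orthogonal to all covectors, and also to $\bar A\in E^{1,0}$. So it is orthogonal to $A$, which means that $y\in\Sigma_0(L)$. Near a point of $\Sigma_0(L)$ we have $A=X$ and $v={\rm Im}\,X$, which has index $1$. The Poincar\'e--Hopf theorem completes the proof.
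\end{prf}

\subsection{Twisted complex manifolds}
We return finally to the setting of \cite{H}, a complex manifold twisted by a cocycle $B_{\alpha\beta}=\bar\partial\theta_{\alpha\beta}$ of real closed $(1,1)$-forms. Here we can compute the top group for every $d$.

Over $U_\alpha$ the bundle $V$ is a co-Higgs bundle, and the holomorphic structures on overlaps are identified by $\exp(-i_\phi\theta_{\alpha\beta})$. These identifications make the spectral sheaf $\cS$ a sheaf over a gerbe on $TM$. Its restriction to the zero section is an ordinary coherent sheaf $\cS_Z$ on $M$, given locally by $\cO(V)/\sum_j\phi^j\cO(V)$.

\begin{thm}
Let $(V,\phi)$ be any twisted generalized holomorphic bundle on a compact complex manifold of dimension $m$. Suppose that $S\cap Z$ is non-empty and has complex dimension $d$. Then $H^r_{\barD}(M,V)=0$ for $|r-m|>d$, and
$$H^{m+d}_{\barD}(M,V)\cong H^d(M,\cS_Z\otimes K_M^*).$$
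\end{thm}
\begin{prf}
The vanishing is a case of Theorem \ref{main}. Since $\barD$ is now linear over holomorphic functions, (\ref{qis}) shows that the $\cH^q$ are coherent sheaves supported on $S\cap Z$. So $H^p(M,\cH^q)=0$ if $p>d$ or $q>m$, and the hypercohomology spectral sequence gives $H^{m+d}_{\barD}(M,V)\cong H^d(M,\cH^m)$.

Locally $\cH^m\cong\cS_Z\otimes K_M^*$, and it remains to check that these isomorphisms agree. Let ${\mathcal Q}$ be the quotient of the sheaf of smooth sections of $V$ by the images of the $\phi^j$. Over $U_\alpha$ the natural map $\cS_Z\rightarrow{\mathcal Q}$ is injective. Indeed, if a holomorphic section has the form $\sum\phi^js_j$ with $s_j$ smooth, then the holomorphic parts of the Taylor series give a formal solution, and faithful flatness of $\hat\cO$ over $\cO$ gives a holomorphic one. The maps $\exp(-i_\phi\theta_{\alpha\beta})$ act as the identity on ${\mathcal Q}$, so $\cS_Z$ is globally a subsheaf of ${\mathcal Q}$. Restricting an $m$-form on $E^{1,0}$ to the subbundle $T^*$ defines a global map $\cH^m\rightarrow{\mathcal Q}\otimes K_M^*$. Over each $U_\alpha$ this is the isomorphism onto $\cS_Z\otimes K_M^*$ above.
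\end{prf}

\begin{rmk}
Suppose that $V$ is the direct image of a line bundle $L'$ (over the gerbe) on a smooth variety $S$ transverse to $Z$. Then $d=0$, and $\cS_Z$ is the restriction of $L'$ to the reduced finite set $S\cap Z$. We obtain $H^m_{\barD}(M,V)\cong H^0(S\cap Z,L'K_M^*)$, which is the result of \cite[Theorems 7 and 8]{H}.
\end{rmk}

\end{document}
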